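\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title[Dilated Averages via Random Interpolation]{Dilated Averages over Polynomial Curves via Random Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hickman proved uniform $L^p_x - L^q_{x,r}$ estimates for averages over the translates and dilates of a polynomial curve carrying affine arc-length measure. A short, self-contained proof of this theorem is given, which also supplies the missing strong-type endpoint. It uses neither the method of refinements nor the Dendrinos--Wright decomposition, and Stovall's theorem on single averages is obtained along the way rather than assumed. The proof rests on two elementary facts: a polynomial curve has bounded total curvatures, and the hypersurface through $D-1$ random points tends to split any given set of mass $1/D$.
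\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $d \geq 2$ and let $P \colon \R \to \R^d$ be a polynomial curve. Its torsion and affine arc-length density are
\begin{equation*}
L_P(t) := \det\big(P^{(1)}(t) \dots P^{(d)}(t)\big), \qquad \lambda_P(t) := |L_P(t)|^{\frac{2}{d(d+1)}}.
\end{equation*}
The subject of this paper is the operator
\begin{equation*}
A_Pf(x,r) := \int_{\R} f(x - rP(t))\,\lambda_P(t)\,\ud t, \qquad (x,r) \in \R^d \times \R.
\end{equation*}
Its mapping properties are described by the trapezium $\mathcal{T}_d$, the closed convex hull of $(0,0)$, $(1,1)$ and the points
\begin{equation*}
\Big(\frac{1}{p_1}, \frac{1}{q_1}\Big) := \Big(\frac{1}{d}, \frac{d-1}{d(d+1)}\Big), \qquad
\Big(\frac{1}{p_2}, \frac{1}{q_2}\Big) := \Big(\frac{d^2-d+2}{d(d+1)}, \frac{d-1}{d+1}\Big).
\end{equation*}
The following results are known, with constants uniform over curves of bounded degree.
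\begin{itemize}
\item The single average $f \mapsto A_Pf(\,\cdot\,,1)$ is of type $(p_2,q_2)$. This is a theorem of Stovall \cite{Stovall}, which builds on Christ's work \cite{Christ} on the moment curve.
\item As an operator into $L^q(\R^d \times [1,2])$, the dilated average $A_P$ is of restricted weak-type $(p_1,q_1)$, and of strong type on the rest of the edge joining $(1/p_1,1/q_1)$ to $(1/p_2,1/q_2)$. This is the main theorem of Hickman \cite{Hickman}.
\end{itemize}
A new proof of the second result is given here, in the following stronger form.

\begin{thm}\label{main}
Let $d \geq 2$ and suppose the components of $P \colon \R \to \R^d$ are polynomials of degree at most $n$. Then
\begin{equation*}
\|A_Pf\|_{L^q(\R^d \times [1,2])} \leq C_{d,n}\|f\|_{L^p(\R^d)}
\end{equation*}
for every $(1/p,1/q) \in \mathcal{T}_d$ with $\frac1q = \frac1p - \frac{2}{d(d+1)}$, both endpoints included.
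\end{thm}

The strong-type $(p_1,q_1)$ estimate is due to Gressman \cite{Gressman2013} when $d=2$. For $d \geq 3$ it was left open in \cite{Hickman} and appears to be new.

For a compact interval $I$ of positive length, let $A_P^I$ be the operator obtained by integrating over $I$ only. By Minkowski's inequality it is of type $(p,p)$ for $1 \leq p \leq \infty$, so interpolation gives the first half of the next statement.

\begin{cor}\label{local}
The operator $A_P^I$ maps $L^p(\R^d)$ boundedly to $L^q(\R^d \times [1,2])$ whenever $(1/p,1/q) \in \mathcal{T}_d$. If $L_P \not\equiv 0$, then even the restricted weak-type estimate fails outside $\mathcal{T}_d$.
\end{cor}

The moment curve $(t,t^2,\dots,t^d)$ has constant non-zero torsion, so the corollary also determines the type set of its unweighted dilated averages.

The proof in \cite{Hickman} runs through Christ's method of refinements. It requires coloured parameter towers, three cases and a long Jacobian estimate. It also imports the decomposition theorem of Dendrinos and Wright \cite{DW}, as well as derivative bounds and the $(p_2,q_2)$ estimate from \cite{Stovall}. None of this is needed below, where one argument yields both endpoints.

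The scheme followed instead is that of Gressman \cite{Gressman2021, Gressman2022}, who reduced a class of estimates for algebraic Radon-like transforms to a testing condition, building on work of Zhang \cite{Zhang} and Zorin-Kranich \cite{ZK}. The depth of that reduction lies in Guth's visibility lemma \cite{Guth}, whose proofs \cite{Guth, CV} rely on algebraic topology. These results are not invoked either. The two contributions of this paper are an elementary proof of a visibility estimate (Proposition~\ref{vis}) and a short geometric inequality (Lemma~\ref{geom}) which plays the part of the testing condition.

Section~\ref{necessary} recalls the examples behind the second half of Corollary~\ref{local}. Section~\ref{overview} states the visibility estimate and derives two consequences. The geometric inequality is proved in Section~\ref{geometric}, Theorem~\ref{main} is deduced in Section~\ref{reduction}, and the visibility estimate is proved in Section~\ref{visproof}.

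\begin{notation}
Except in Section~\ref{necessary}, the constants implied by $\lesssim$, $\gtrsim$ and $O(\,\cdot\,)$ depend only on $d$ and $n$. The letter $m$ stands for either $d$ or $d+1$. The closed ball of radius $\rho$ about the origin is $B_\rho$, and $|\cdot|$ denotes both Lebesgue measure and the Euclidean norm on $\R^m$ and its exterior powers. A \emph{random polynomial of degree at most $N$} is a random variable taking values in a bounded subset of the space of real polynomials on $\R^m$ of degree at most $N$.

Besides the change of variables formula and Riesz--Thorin interpolation, two classical facts are used.
\begin{itemize}
\item \emph{B\'ezout's bound} \cite[\S 11.5]{BCR}: a system of $k$ polynomial equations of degree at most $\ell$ has at most $\ell^k$ solutions in $\R^k$ at which its Jacobian is non-zero.
\item \emph{John's theorem} \cite{John}: for any norm $\|\cdot\|$ on $\R^m$ there is an invertible matrix $M$ such that $|Mv| \leq \|v\| \leq \sqrt{m}\,|Mv|$ for all $v$.
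\end{itemize}
\end{notation}

\section{Necessary conditions}\label{necessary}

The examples here are essentially those of \cite{Hickman}, and are not needed for Theorem~\ref{main}. In this section constants may depend on $P$, $I$, $p$ and $q$.

\begin{proof}[Proof (of Corollary~\ref{local}, necessity)]
By positivity, $I$ may be shrunk so that $L_P$ and some component of $P'$ have no zeros in it. A restricted weak-type $(p,q)$ estimate implies $\alpha|F|^{1/q} \lesssim |E|^{1/p}$ whenever $A_P^I\chi_E \gtrsim \alpha$ on $F \subseteq \R^d \times [1,2]$. Fix $t_0 \in I$ and put
\begin{equation*}
K_\delta := \Big\{\sum_{j=1}^d s_jP^{(j)}(t_0) : |s_j| \leq \delta^j\Big\}.
\end{equation*}
This set has measure comparable to $\delta^{d(d+1)/2}$. By Taylor's theorem, a fixed dilate of it contains $P(t)-P(t_0)$ for $|t-t_0| \leq \delta \leq 1$. Also, $rP(I)+B_\delta$ has measure comparable to $\delta^{d-1}$. For $C$ large and $\delta$ small the following choices are therefore admissible, and letting $\delta \to 0$ gives the last column.
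\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
E & F & \alpha & \text{Condition} \\ \hline
B_{2/\delta} & B_{1/\delta} \times [1,2] & 1 & \frac1q \leq \frac1p \\
CK_\delta & \{(x,r) : x \in rP(t_0)+K_\delta\} & \delta & \frac1p - \frac1q \leq \frac{2}{d(d+1)} \\
B_{C\delta} & \{(x,r) : x \in rP(I)+B_\delta\} & \delta & \frac dp \leq 1 + \frac{d-1}{q} \\
B_{C\delta}-P(I) & B_\delta \times [1,1+\delta] & 1 & \frac{d-1}{p} \leq \frac{d+1}{q}
\end{array}
\end{equation*}
These four half-planes intersect in $\mathcal{T}_d$.
\end{proof}

\section{An overview of the method}\label{overview}

By duality, it is enough to bound the integral of a power of $A_Pf$ against a power of a probability density $w$. The idea is to measure lengths in a way adapted to $w$, so that the volume element is $\gtrsim N^mw$, while polynomial curves of bounded degree have length $O(N)$ and polynomial surfaces of bounded degree have area $O(N^2)$. The parameter $N$ cancels in the end. Lengths are supplied by the following version of the visibility lemma (compare \cite{Guth, ZK}).

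\begin{prop}\label{vis}
Let $w \in C_c(\R^m)$ be non-negative with $\int w = 1$. There exist $N \geq 1$ and a random polynomial $Q$ of degree at most $N$ such that the seminorms
\begin{equation*}
\|v\|_z := \E\,|v \cdot \nabla(\tanh Q)(z)|
\end{equation*}
satisfy
\begin{equation}\label{visineq}
\prod_{j=1}^m \|v_j\|_z \gtrsim N^m w(z)\,|\det(v_1 \dots v_m)| \qquad \text{for all } z, v_1, \dots, v_m \in \R^m.
\end{equation}
\end{prop}

The proof is postponed to Section~\ref{visproof}. Given such $w$, $N$ and $Q$, let $Q_1, Q_2$ be independent copies of $Q$ and write $\xi_i := \nabla(\tanh Q_i)$. For $k \in \{1,2\}$ define
\begin{equation*}
J_z(v_1,\dots,v_k) := \E\,\big|\det\big(\xi_i(z) \cdot v_j\big)_{i,j=1}^k\big|.
\end{equation*}
This is a continuous function of $(z,v_1,\dots,v_k)$. It serves as the length element when $k=1$ and the area element when $k=2$. The use of several hypersurfaces to measure higher-dimensional objects goes back to \cite{Zhang}.

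\begin{lem}\label{area}
Let $k \in \{1,2\}$.
\begin{enumerate}[i)]
\item If $S \colon \R^k \to \R^m$ is a polynomial map of degree at most $\ell$, then
\begin{equation*}
\int_{\R^k} J_{S(u)}\big(\partial_1S(u),\dots,\partial_kS(u)\big)\,\ud u \leq (2\ell N)^k.
\end{equation*}
\item If $w(z) > 0$, then there is a matrix $M$ with $|\det M| \gtrsim N^mw(z)$ such that
\begin{equation*}
|Mv_1 \wedge \dots \wedge Mv_k| \leq J_z(v_1,\dots,v_k) \qquad \text{for all } v_1,\dots,v_k \in \R^m.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
i) The integrand is the expected absolute value of the Jacobian of the map
\begin{equation*}
\R^k \to (-1,1)^k, \qquad u \mapsto \big(\tanh Q_i(S(u))\big)_{i=1}^k.
\end{equation*}
By B\'ezout's bound, this map is at most $(\ell N)^k$-to-one on the set where its Jacobian is non-zero. The change of variables formula gives the claim.

ii) By \eqref{visineq}, $\|\cdot\|_z$ is a norm. Let $M$ be given by John's theorem. Applying \eqref{visineq} to the columns of $M^{-1}$ shows that $|\det M| \gtrsim N^mw(z)$. The case $k=1$ is now the inequality $|Mv| \leq \|v\|_z$.

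For $k=2$, suppose $v_1, v_2$ are linearly independent, as otherwise there is nothing to prove. A change of basis in their span multiplies both sides by the same factor, so $Mv_1, Mv_2$ may be assumed orthonormal. Taking the expectation in $Q_2$ first, and writing $\xi_1 = \xi_1(z)$,
\begin{equation*}
J_z(v_1,v_2) = \E\,\big\|(\xi_1 \cdot v_1)v_2 - (\xi_1 \cdot v_2)v_1\big\|_z \geq \E\,|\xi_1 \cdot v_1| = \|v_1\|_z \geq 1. \qedhere
\end{equation*}
\end{proof}

\section{A geometric inequality for polynomial curves}\label{geometric}

Curvature enters only through the next lemma. It is a consequence of the classical fact that the total curvatures of a polynomial curve are bounded in terms of its degree.

\begin{lem}\label{geom}
Let $\gamma \colon \R \to \R^m$ be a polynomial curve of degree at most $n$, and put $W_\gamma := \det(\gamma\ \gamma^{(1)} \dots \gamma^{(m-1)})$. Let $1 \leq k < m$ and $p := 1 + k(m-k)/2$. Then every Borel function $\phi \geq 0$ satisfies
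\begin{equation*}
\Big(\int_\R \phi\,|W_\gamma|^{\frac{k}{mp}}\,\ud t\Big)^p \lesssim \int_\R \phi^p\,|\gamma \wedge \dots \wedge \gamma^{(k-1)}|\,\ud t.
\end{equation*}
\end{lem}

\begin{proof}
Assume $W_\gamma \not\equiv 0$ and discard its $O(1)$ zeros. Put $\omega_0 := 1$, $\omega_j := \gamma \wedge \dots \wedge \gamma^{(j-1)}$ and $G_j := |\omega_j| > 0$, so that $G_0 = 1$ and $G_m = |W_\gamma|$.

Let $1 \leq j < m$. The distance from $\gamma^{(j)}$ to the span of $\gamma,\dots,\gamma^{(j-1)}$ is $G_{j+1}/G_j$. Since $\omega_j' = \omega_{j-1} \wedge \gamma^{(j)}$, the component of $\omega_j'$ orthogonal to $\omega_j$ has length $G_{j-1}G_{j+1}/G_j$. The unit vector $\omega_j/G_j$ therefore moves with speed
\begin{equation*}
\kappa_j := \frac{G_{j-1}G_{j+1}}{G_j^2}.
\end{equation*}
Each coordinate of this unit vector has the form $a/\sqrt{b}$ for polynomials $a,b$ of degree $O(1)$. Its derivative has the sign of $2a'b - ab'$, so it has $O(1)$ intervals of monotonicity. As it lies in $[-1,1]$, its total variation is $O(1)$. Hence $\kappa := \max_j \kappa_j$ satisfies $\int_\R \kappa \lesssim 1$.

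For fixed $t$, the sequence
\begin{equation*}
c_j := \log G_j + \frac{j(m-j)}{2}\log\kappa, \qquad 0 \leq j \leq m,
\end{equation*}
is concave, because $c_{j-1} - 2c_j + c_{j+1} = \log(\kappa_j/\kappa) \leq 0$. Since $c_0 = 0$, it follows that $c_k \geq (k/m)c_m$; that is,
\begin{equation*}
|W_\gamma|^{k/m} \leq G_k\,\kappa^{p-1}.
\end{equation*}
By H\"older's inequality, the left-hand side in the lemma is at most $\big(\int \phi^pG_k\big)\big(\int\kappa\big)^{p-1}$, which completes the proof.
\end{proof}

\section{Reduction to the visibility estimate}\label{reduction}

\begin{proof}[Proof (of Theorem~\ref{main}, assuming Proposition~\ref{vis})]
By Riesz--Thorin interpolation it suffices to treat the two endpoints, and $f$ may be taken Borel and non-negative. Lemma~\ref{geom} will be used with two sets of data:
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
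\text{Endpoint} & m & k & \gamma & p \\ \hline
(p_1,q_1) & d+1 & 2 & (P,1) & d \\
(p_2,q_2) & d & 1 & P' & (d+1)/2
\end{array}
\end{equation*}
In both cases $|W_\gamma| = |L_P|$ and $\frac{k}{mp} = \frac{2}{d(d+1)}$, so the weight in that lemma is $\lambda_P$.

Let $w \in C_c(\R^m)$ be any probability density, and let $N$ and $J$ be as in Section~\ref{overview}. If $w(z) > 0$, take $M$ from Lemma~\ref{area}\,ii) and apply Lemma~\ref{geom} to the curve $M\gamma$. Since $W_{M\gamma} = (\det M)W_\gamma$, this yields
\begin{equation}\label{pointwise}
N^kw(z)^{k/m}\Big(\int_\R \phi\,\lambda_P\,\ud t\Big)^p \lesssim \int_\R \phi(t)^p\,J_z\big(\gamma(t),\dots,\gamma^{(k-1)}(t)\big)\,\ud t
\end{equation}
for all Borel $\phi \geq 0$. The same is trivially true if $w(z) = 0$. The matrix $M$ does not appear in \eqref{pointwise}, so no measurable choice of it is required.

\subsection*{The endpoint $(p_1,q_1)$} For $y \in \R^d$ consider the cone
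\begin{equation*}
S_y(r,t) := (y + rP(t), r), \qquad \partial_rS_y = \gamma(t), \qquad \partial_tS_y = r\gamma'(t).
\end{equation*}
In \eqref{pointwise} take $z = (x,r)$ and $\phi(t) = f(x - rP(t))$, multiply by $|r|$ and integrate in $z$. The substitution $x = y + rP(t)$ and Lemma~\ref{area}\,i) give
\begin{align*}
N^2\int_{\R^{d+1}} w^{\frac{2}{d+1}}\,|r|\,(A_Pf)^d\,\ud x\,\ud r
&\lesssim \int_{\R^d} f(y)^d \int_{\R^2} J_{S_y}(\partial_rS_y,\partial_tS_y)\,\ud r\,\ud t\,\ud y \\
&\lesssim N^2\|f\|_d^d.
\end{align*}
The factor $N^2$ cancels. As $w$ varies, $w^{2/(d+1)}$ runs over all non-negative functions in $C_c(\R^{d+1})$ of unit $L^{(d+1)/2}$ norm. Density, Fatou's lemma and duality therefore show that $|r|(A_Pf)^d$ has $L^{(d+1)/(d-1)}$ norm $O(\|f\|_d^d)$. In other words,
\begin{equation}\label{global}
\big\||r|^{1/d}A_Pf\big\|_{L^{q_1}(\R^{d+1})} \lesssim \|f\|_{L^{p_1}(\R^d)},
\end{equation}
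and it remains only to restrict to $1 \leq r \leq 2$.

\subsection*{The endpoint $(p_2,q_2)$} Now take $z = x$ and $\phi(t) = f(x - P(t))$ in \eqref{pointwise}. The same steps, with the curve $t \mapsto y + P(t)$ in place of the cone, give
\begin{equation*}
N\int_{\R^d} w(x)^{1/d}A_Pf(x,1)^p\,\ud x \lesssim \int_{\R^d} f(y)^p\int_\R J_{y+P(t)}(P'(t))\,\ud t\,\ud y \lesssim N\|f\|_p^p.
\end{equation*}
Thus $f \mapsto A_Pf(\,\cdot\,,1)$ is of type $\big(p,\frac{pd}{d-1}\big) = (q_2',p_2')$, uniformly in $P$. For $1 \leq r \leq 2$ the adjoint of $f \mapsto A_Pf(\,\cdot\,,r)$ is $g \mapsto r^{-2/(d+1)}A_{-rP}\,g(\,\cdot\,,1)$, and so
\begin{equation*}
\|A_Pf(\,\cdot\,,r)\|_{L^{q_2}(\R^d)} \lesssim \|f\|_{L^{p_2}(\R^d)}.
\end{equation*}
Raising this to the power $q_2$ and integrating over $r \in [1,2]$ finishes the proof.
\end{proof}

\section{The proof of the visibility estimate}\label{visproof}

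Agarwal, Matou\v{s}ek and Sharir \cite{AMS} observed that, given several finite sets, a hypersurface through one random point of each is likely to split many of them fairly evenly. The next lemma is a variant in which all the points are drawn from a single measure. The sets to be split then need not be specified in advance, and this is what removes the need for topology. The use of antisymmetry together with a Poincar\'e inequality is akin to the local exclusion principle for fermions \cite{DL, FS}.

\begin{lem}\label{split}
Let $\mu$ be a compactly supported, absolutely continuous probability measure on $\R^m$. Let $N \geq 1$ and $D := \binom{N+m}{m}$. There is a random polynomial $R$ of degree at most $N$ such that
\begin{equation*}
\E\iint |\tanh R(x) - \tanh R(x')|\,\ud\sigma(x)\,\ud\sigma(x') \geq \frac16
\end{equation*}
for every probability measure $\sigma \leq D\mu$.
\end{lem}

\begin{proof}
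For $x_1,\dots,x_D \in \R^m$, let $\Delta(x_1,\dots,x_D)$ be the determinant of the matrix whose $i$th row lists the $D$ monomials of degree at most $N$ evaluated at $x_i$. This is an antisymmetric polynomial. It is not identically zero, because the monomials are linearly independent, and so it is non-zero $\mu^{\otimes D}$-almost everywhere. By dominated convergence there exists $\Lambda > 0$ with
\begin{equation}\label{Lambda}
\int \big(1 - |\tanh(\Lambda\Delta)|\big)\,\ud\mu^{\otimes D} \leq \frac{1}{4D}.
\end{equation}
Let $X_2,\dots,X_D$ be independent points with law $\mu$, and define
\begin{equation*}
R(x) := \Lambda\,\Delta(x,X_2,\dots,X_D).
\end{equation*}

Given $\sigma \leq D\mu$, write $\mu = D^{-1}\sigma + (1-D^{-1})\sigma'$ with $\sigma'$ a probability measure. Each $X_i$ may thus be generated by tossing a coin, which selects $\sigma$ with probability $1/D$ and $\sigma'$ otherwise, and then sampling from the selected measure. The event $H$ that some coin selects $\sigma$ has probability $1 - (1-1/D)^{D-1} \geq 1/2$. Let $X, X'$ be two further independent points with law $\sigma$. By \eqref{Lambda} and the bound $\sigma \leq D\mu$,
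\begin{equation}\label{large}
\E\big[\chi_H\,|\tanh R(X)|\big] \geq \tfrac12 - \E\big[1 - |\tanh R(X)|\big] \geq \tfrac14.
\end{equation}

Condition on an outcome of the coins belonging to $H$. Let $Y$ be the first $X_i$ whose coin selected $\sigma$, and condition also on all the other $X_i$. Then $X, X', Y$ are independent with law $\sigma$, and $\tanh R(x) = \Phi(x,Y)$ for a fixed function $\Phi$ satisfying $\Phi(x,y) = -\Phi(y,x)$. This antisymmetry gives
\begin{align*}
2\Phi(X,Y) = \big[\Phi(X,Y) - \Phi(X',Y)\big] &+ \big[\Phi(X,X') - \Phi(Y,X')\big] \\
&+ \big[\Phi(X',X) - \Phi(Y,X)\big].
\end{align*}
The three brackets have the same conditional law, and the first of them equals $\tanh R(X) - \tanh R(X')$. Taking absolute values and removing the conditioning,
\begin{equation*}
2\,\E\big[\chi_H\,|\tanh R(X)|\big] \leq 3\,\E\,|\tanh R(X) - \tanh R(X')|.
\end{equation*}
The lemma now follows from \eqref{large}.
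\end{proof}

\begin{proof}[Proof (of Proposition~\ref{vis})]
The polynomial is constructed first, and is then tested on a parallelepiped with edges parallel to $v_1,\dots,v_m$.

\subsection*{Construct $Q$} Since $w \in C_c(\R^m)$, there exists $\delta > 0$ for which the function $\widetilde w(x) := \max_{x+B_{2\delta}} w$ has integral at most $2$. Let $\mu$ be the probability measure with density proportional to $\widetilde w$. For every $z$,
\begin{equation}\label{density}
\text{the density of $\mu$ is at least $w(z)/2$ on $z + B_{2\delta}$.}
\end{equation}

Long vectors are dealt with by some auxiliary polynomials, which take the place of the hyperplanes added in \cite{Guth}. Let $T_1,\dots,T_{2m}$ be the degree $N$ Taylor polynomials at the origin of the functions $\cos(z_i/\delta)$ and $\sin(z_i/\delta)$, $1 \leq i \leq m$. Fix $N$ so large that
\begin{equation*}
\sum_{l=1}^{2m} |v \cdot \nabla(\tanh T_l)(z)| \geq \frac{|v|}{3\delta} \qquad \text{for all } z \in \operatorname{supp} w,\ v \in \R^m.
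\end{equation*}
This is possible because the trigonometric functions themselves satisfy the inequality with $1/3$ replaced by $\cosh^{-2}(1) > 1/3$, and their Taylor polynomials converge in $C^1$ on compact sets.

Let $R$ be given by Lemma~\ref{split} for this $\mu$ and $N$. With probability $1/2$ let $Q$ be one of the $T_l$, chosen uniformly. Otherwise let $Q := R(\,\cdot + a)$, where $a$ is uniform in $B_{2\delta}$. All these choices are made independently. Then, for $z \in \operatorname{supp} w$,
\begin{equation}\label{lower}
\|v\|_z \gtrsim \frac{|v|}{\delta} + \frac{1}{|B_{2\delta}|}\int_{z+B_{2\delta}} \E\,|v \cdot \nabla(\tanh R)(x)|\,\ud x.
\end{equation}

\subsection*{Verify the estimate} It may be assumed that $w(z) > 0$ and that $v_1,\dots,v_m$ is a basis. By \eqref{lower}, each $\|v_j\|_z$ is positive. Both sides of \eqref{visineq} are homogeneous of degree one in each $v_j$, so after rescaling
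\begin{equation*}
\|v_1\|_z = \dots = \|v_m\|_z =: s \qquad \text{and} \qquad |\det(v_1 \dots v_m)| = \frac{2}{Dw(z)}.
\end{equation*}
As $D \geq N^m/m!$, it suffices to show that $s \gtrsim 1$. If $\sum_j |v_j| > \delta$, this follows from the first term in \eqref{lower}.

Otherwise the parallelepiped $\Pi := \{\sum_j u_jv_j : u \in [0,1]^m\}$ lies in $B_\delta$. For $b \in z + B_\delta$, the uniform probability measure $\sigma$ on $b + \Pi$ has density $Dw(z)/2$ there, so $\sigma \leq D\mu$ by \eqref{density}. Changing one coordinate at a time shows that any $g \in C^1([0,1]^m)$ satisfies
\begin{equation*}
\int_{[0,1]^m}\int_{[0,1]^m} |g(u) - g(u')|\,\ud u\,\ud u' \leq \sum_{j=1}^m \int_{[0,1]^m} |\partial_jg(u)|\,\ud u.
\end{equation*}
Apply this to $g(u) := \tanh R(b + \sum_j u_jv_j)$ and take expectations. By Lemma~\ref{split},
\begin{equation*}
\frac16 \leq \sum_{j=1}^m \frac{1}{|\Pi|}\int_\Pi \E\,|v_j \cdot \nabla(\tanh R)(b+x)|\,\ud x.
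\end{equation*}
Finally, average over $b \in z + B_\delta$. For each $x \in \Pi$ the point $b + x$ then ranges over a ball of radius $\delta$ contained in $z + B_{2\delta}$. Hence, by \eqref{lower},
\begin{equation*}
\frac16 \leq \sum_{j=1}^m \frac{2^m}{|B_{2\delta}|}\int_{z+B_{2\delta}} \E\,|v_j \cdot \nabla(\tanh R)(x)|\,\ud x \lesssim s.
\end{equation*}
This proves the proposition, and with it Theorem~\ref{main}.
\end{proof}

\section{A final remark}

\begin{rmk}
At the endpoint $(p_1,q_1)$ the argument gives more than was stated: inequality \eqref{global} covers all dilations $r \in \R$ at once. When $L_P \not\equiv 0$, rescaling $f$ shows that $|r|^{1/d}$ is the only power weight for which such an estimate can hold.
\end{rmk}

\end{document}
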